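# Shapely monads by glueing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Garner and Hirschowitz that the monads for polycategories, properads and PROPs, on polygraphs and on symmetric polygraphs, are the free shapely monads on their basic wiring operations. The original proof rests on a general theory of analytic functors between presheaf categories. We replace that theory by one lemma, which says that generic operations of the functors concerned can be glued along wires. The universal shapely monad can then be written down directly, and a shapely monad becomes a class of shapes closed under substitution. The proof is self-contained.

## 1. Introduction

Many algebraic structures are most easily explained by drawing them. In a polycategory [9], a properad [10] or a PROP [7], a morphism is a box with input and output wires, and morphisms are composed by joining wires. The three notions differ in which diagrams may be composed. In each, the axioms ensure that a composite depends only on its diagram.

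Garner and Hirschowitz [3] turned this description into a property of monads, which they call *shapeliness*. For polygraphs, and again for symmetric polygraphs, they establish the following.

- The *framed cellular* analytic endofunctors are closed under composition and have a terminal object $U$, which is therefore a monad (Propositions 3.7 and 3.9 below).
- Every shapely endofunctor, meaning an analytic subfunctor of $U$, generates a free shapely monad (Proposition 4.2).
- The monads for polycategories, properads and PROPs are the free shapely monads on their basic wiring operations (Theorem 4.7).

The last statement is their main theorem [3, Theorems 6.15 and 6.16], and the first two give it its meaning. We prove all three, assuming no result of [3].

The difficulty is that analytic functors between presheaf categories need not compose. Their generic operations are characterised by a lifting property in which lifts are not unique, so lifts chosen on the pieces of a presheaf may disagree on overlaps. In [3] this is handled by a theory of arrow-generic maps and an induction over cell complexes. The terminal object and its subobjects are then found by representing analytic functors through spectra and orbit categories.

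For the main theorem, none of this is needed. The boxes of a diagram overlap only in wires, and for a framed functor lifts at wires *are* unique. Lifts may therefore be chosen independently on all the boxes, and they always fit together (Lemma 3.6). Terminality is equally direct: the map to $U$ sends an operation to its diagram. We do not reprove the results of [3] about arbitrary presheaf categories.

The notions of framing, cellularity and shapeliness, and the functor $U$, come from [3], and Lemma 3.6 takes the place of the pushout arguments of [3, §5.2]. Generic operations and their formal properties are due to Joyal [4] and Weber [11]. Graph substitution is developed in [12], and by means of colimits in [6]. Our graphs are the monogamous acyclic cospans of [2].

The description of the free structures by graphs is well known [5, 12], as are presentations by two-box operations and three-box relations [1, 8]. That description is stated without proof in [3]. For completeness we include a proof covering all three cases, modelled on the usual proof of the general associative law.

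The paper is arranged as follows. Section 2 introduces shapes and the three kinds of structure. Section 3 proves the glueing lemma and constructs $U$. Section 4 describes free shapely monads and applies the description to the examples.

## 2. Graphical structures

### 2.1. Polygraphs and shapes

**Definition 2.1.** A *polygraph* $X$ has a set $X(\star)$ of *wires* (vertices, in [3]) and sets $X(n,m)$ of *edges* of type $(n,m)$, for $n,m\in\mathbb N$. Each such edge $e$ has a *boundary* $\partial e$, consisting of a list of $n$ *source* wires and a list of $m$ *target* wires. A *symmetric polygraph* also has an action of $\mathfrak S_n\times\mathfrak S_m$ on each $X(n,m)$, which permutes these lists accordingly.

Plain and symmetric polygraphs form two presheaf categories. We write $\mathscr E$ for either and treat them together. The representables are a single wire $\mathsf y_\star$ and the polygraphs $\mathsf y_{(n,m)}$ freely generated by one edge.

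A symmetric polygraph is *free* if its actions are free. Its *boxes* are then the orbits, each represented by a chosen edge. Every plain polygraph counts as free, with its edges as boxes. A map from a free polygraph to $X$ amounts to a function on wires and an edge of $X$ for each box, with matching boundaries.

**Definition 2.2.** A *labelled polygraph* of type $(n,m)$ is a polygraph $A$ with a boundary $\partial A$, consisting of a list of $n$ wires called *leaves* and a list of $m$ wires called *roots*. Isomorphisms must preserve the two lists, and to *relabel* is to permute them.

Let $I$ consist of $0\to\mathsf y_\star$, the source inclusions $n\cdot\mathsf y_\star\to\mathsf y_{(n,m)}$ and the target inclusions $m\cdot\mathsf y_\star\to\mathsf y_{(n,m)}$. A *finite relative $I$-complex* is a finite composite of isomorphisms and pushouts of maps in $I$. A *shape* is a labelled polygraph whose leaf map $n\cdot\mathsf y_\star\to A$ and root map $m\cdot\mathsf y_\star\to A$ are finite relative $I$-complexes.

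Shapes are the well-labelled polygraphs of [3, §6.1]. They are finite and free. Examples are the empty shape, the *bare wire* $\mathsf y_\star$ of type $(1,1)$, and the *corollas* $\mathsf y_{(n,m)}$, labelled by the boundary of the generating edge.

An *$X$-diagram* is a labelled polygraph $B$ with a *decoration* $f\colon B\to X$. Its boundary is $f(\partial B)$.

### 2.2. Substitution

**Definition 2.3.** Let $B$ be a free polygraph, and for each box $e$ let $A_e$ be a labelled polygraph of the same type as $e$. The *substitution* $B[A_e]$ is the disjoint union of the wires of $B$ and all the $A_e$, with each $\partial e$ identified termwise with $\partial A_e$. We write $i_0\colon B(\star)\to B[A_e](\star)$ and $i_e\colon A_e\to B[A_e]$ for the canonical maps. If $B$ is labelled, we label $B[A_e]$ by $i_0(\partial B)$.

Thus a map $B[A_e]\to X$ amounts to a function $f_0\colon B(\star)\to X(\star)$ and maps $f_e\colon A_e\to X$ such that
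$$f_e(\partial A_e)=f_0(\partial e)\quad\text{for every box } e. \tag{2.1}$$
It follows that, up to isomorphism, substitution is associative and has the corollas as units. In the symmetric case, changing the edge which represents $e$ merely relabels $A_e$.

**Lemma 2.4.** *If $B$ and all the $A_e$ are shapes, then so is $B[A_e]$.*

*Proof.* Write the leaf map of $B$ as $B_0\subset\dots\subset B_r=B$, each step being a pushout of a map in $I$, and substitute into every $B_j$. A step which adds a wire still adds a wire. Suppose a step attaches a box $e$ along its sources. The targets of $e$ are new and distinct, so $B_j[A_e]\to B_{j+1}[A_e]$ is a pushout of the leaf map of $A_e$. Likewise, attaching $e$ along its targets gives a pushout of the root map of $A_e$. Finite relative $I$-complexes are closed under pushout and composition, so the leaf map of $B[A_e]$ is one. The same argument applies to the root map. ∎

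### 2.3. Algebraic structures from graphs

**Definition 2.5.** A *graph* is a finite free labelled polygraph with no directed cycle of boxes, in which each wire occurs exactly once among the leaves and the targets of boxes, and exactly once among the roots and the sources of boxes. Its *incidence multigraph* has the wires and boxes as nodes, and an arc for each occurrence of a wire in the boundary of a box. Throughout, $\mathcal G$ is one of three classes:

- **(i)** the graphs whose incidence multigraph is a non-empty tree;
- **(ii)** the graphs whose incidence multigraph is non-empty and connected;
- **(iii)** all graphs.

A wire is *loose* if it touches no box. A graph is *solid* if it has at least one box and no loose wire, and *binary* if it is solid with two boxes.

Let $H\in\mathcal G$ be solid. In cases (i) and (ii), call two boxes *adjacent* if they share a wire. In case (iii), call any two boxes adjacent. Connectedness and components of sets of boxes refer to this relation, and connected sets are non-empty.

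A connected set $S$ of boxes, together with the wires it touches, forms a solid graph $H|S\in\mathcal G$, determined up to relabelling. Given a partition of the boxes into connected sets $S_j$, collapsing each $H|S_j$ to a box gives $H\cong Q[H|S_j]$. Here $Q$ lies in $\mathcal G$ provided it has no directed cycle.

A *cut* of $H$ is a set $D$ of boxes such that $D$ and its complement $D^c$ are connected and no wire runs from $D^c$ to $D$. It gives $H\cong Q[H|D,H|D^c]$ with $Q\in\mathcal G$ binary.

**Lemma 2.6.** *A solid graph in $\mathcal G$ with at least two boxes has a cut.*

*Proof.* Choose a box $e$ which receives no wire from another box, and a component $N$ of the remaining boxes. All such components are adjacent to $e$, so $N^c$ is a cut. ∎

**Definition 2.7.** A *$\mathcal G$-structure* is a symmetric polygraph $X$ equipped with:

- *units*, namely an edge $1_w$ with boundary $(w;w)$ for each wire $w$, and in case (iii) an edge $1_\varnothing\in X(0,0)$;
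- for each $X$-diagram on a binary graph in $\mathcal G$, a *composite* edge with the same boundary, invariant under isomorphism and equivariant under relabelling.

Solid diagrams are *evaluated* recursively. A diagram with one box is a corolla decorated by a unique edge, which is its value. Otherwise, choose a cut, evaluate its two sides, and compose the results along $Q$. By equivariance, the labellings chosen for the two sides do not matter. To *erase* a box decorated by a unit is to substitute for it the bare wire or the empty shape, as appropriate. The axioms are:

- *Unit.* If erasing a unit box from a binary diagram leaves a solid diagram, the two have the same value.
- *Associativity.* All evaluations of a solid diagram with three boxes agree.

Morphisms are maps of symmetric polygraphs preserving units and composites. In cases (i), (ii) and (iii), a $\mathcal G$-structure is called a *polycategory*, a *properad* and a *PROP* respectively.

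In case (i) this is [3, Definitions 2.1 and 2.2] with the indices suppressed. The exchange operations and action axioms there give a symmetric polygraph. Each binary diagram is a relabelling of one which plugs the $i$th output of some $f$ into the $j$th input of some $g$. Two such presentations differ by permuting the ports of $f$ and $g$, so the equivariance axiom says exactly that $g\,{}_j{\circ}_i\,f$ defines a composite in our sense. A three-box tree has two cuts, and is a chain, two boxes feeding a third, or one box feeding two. These give the associativity axiom and the two interchange axioms.

For properads and PROPs, [3, Definition 2.3] lists the operations and only indicates the axioms. Definition 2.7 spells them out. Proposition 4.6 will show that the result agrees with the usual definition by graph substitution [6, 12].

## 3. Framed functors and shapeliness

### 3.1. Generic operations and framed functors

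**Definition 3.1.** Let $F$ be a functor. An *operation* $t\colon B\to FA$ is *generic* if, whenever $u\colon B\to FY$, $h\colon Y\to Z$ and $k\colon A\to Z$ satisfy $Fh\circ u=Fk\circ t$, there is some $\ell\colon A\to Y$ with
$$F\ell\circ t=u\qquad\text{and}\qquad h\ell=k.$$
We say that $t$ *covers* each operation of the form $Ff\circ t$.

For $F\colon\mathscr E\to\mathscr E$, we regard the wires and edges of $FX$ as operations with representable domain. We call $F$ *analytic* if each of them is covered by a generic one. A transformation between analytic functors is *analytic* if it preserves generic wires and edges. (In [3] these are called pointwise analytic.)

**Lemma 3.2.**

1. *If $t$ and $Ff\circ t$ are both generic, then $f$ is invertible.*
2. *If $s\colon C\to GB$ is $G$-generic and $t\colon B\to FA$ is $F$-generic, then $Gt\circ s$ is $GF$-generic.*

*Proof.* (1) Genericity of $t'=Ff\circ t$ gives $g$ with $fg=1$ and $Fg\circ t'=t$. The same argument gives $g$ a section. So $g$ is invertible, and hence so is $f$.

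(2) Suppose $GFh\circ u=GFk\circ Gt\circ s$. Genericity of $s$ gives $u'$ with $Gu'\circ s=u$ and $Fh\circ u'=Fk\circ t$. Genericity of $t$ then gives $\ell$ with $F\ell\circ t=u'$ and $h\ell=k$. ∎

**Remark 3.3.** In [3], $t$ is called generic if it has a map to each object of its component of $B\downarrow F$, unique up to an automorphism of $t$. As noted there, this is equivalent to Definition 3.1, which says that each cospan $t\to v\leftarrow u$ completes to a commuting triangle. Given the triangle property, maps out of $t$ propagate along zigzags, and two maps $t\rightrightarrows v$ differ by an endomorphism of $t$, invertible by Lemma 3.2(1). Conversely, given the property in [3], any map $t\to u$ can be corrected by an automorphism of $t$ so as to complete the triangle.

The next definition is [3, Definitions 5.15 and 6.1].

**Definition 3.4.** An endofunctor $F$ of $\mathscr E$ is *framed* if $FX(\star)\cong\Lambda\times X(\star)$ naturally in $X$, for some set $\Lambda$.

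An analytic $F$ is *cellular* if, for all $b\colon S\to C$ in $I$, all generic $t_1\colon S\to FA_1$ and $t_2\colon C\to FA_2$, and all $a\colon A_1\to A_2$ with $Fa\circ t_1=t_2\circ b$:

- **(a)** $a$ is a finite relative $I$-complex;
- **(b)** $(t_1,t_2)\colon b\to Fa$ is generic for the functor induced by $F$ on arrow categories.

We write $\mathbf{CELL}$ for the category of framed cellular functors and analytic transformations.

For framed $F$, let $\pi\colon FX(\star)\to X(\star)$ be the projection. Since $\mathsf y_\star$ has only one endomorphism, the Yoneda lemma shows that $\pi$ is the only natural map of this type. So every transformation between framed functors commutes with $\pi$. The *arity* of a generic edge $t$ of $FA$ is the polygraph $A$ labelled by $\pi(\partial t)$.

**Lemma 3.5.** *Let $F$ be framed.*

1. *If $S$ has no edges, then $t\colon S\to FA$ is generic just when $\pi t\colon S\to A$ is invertible.*
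2. *If $F$ is analytic, then it is cellular just when the arity of every generic edge is a shape.*

*Proof.* (1) In a lifting problem, $u$ and $t$ have the same $\Lambda$-components. So if $\pi t$ is invertible, then $\ell=\pi u\circ(\pi t)^{-1}$ is a solution. Any $t$ equals $F(\pi t)\circ t_0$ for some $t_0$ with $\pi t_0=1$, so the converse follows from Lemma 3.2(1).

(2) The domains of maps in $I$ have no edges. By (1) we may therefore take $A_1=S$ and $\pi t_1=1$ in Definition 3.4. Then $a=\pi t_2b$, and every generic $t_2$ occurs in such a square. If $b$ is $0\to\mathsf y_\star$, then $a\cong b$. Otherwise $a$ is the leaf or root map of the arity of $t_2$. So (a) is the stated condition.

Condition (b) is automatic. Given a lifting problem with $(u_1,u_2)\colon b\to Fv$, solve its two components separately by $\ell_1$ and $\ell_2$. Then
$$F(v\ell_1)\circ t_1=Fv\circ u_1=u_2\circ b=F(\ell_2a)\circ t_1,$$
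and applying $\pi$ gives $v\ell_1=\ell_2a$, as required. ∎

By (1), analyticity of framed functors, and of transformations between them, need only be checked on edges.

### 3.2. Composition of cellular functors

Let $F\in\mathbf{CELL}$ and let $B$ be a shape. We call $t\colon B\to F(B[A_e])$ *glued* if there are generic edges $t_e$, of arity $A_e$, such that
$$\pi t(w)=i_0(w)\ \text{ for each wire } w,\qquad t(e)=Fi_e(t_e)\ \text{ for each box } e.$$

**Lemma 3.6.** *Every operation $x\colon B\to FX$ is covered by a glued operation, and every glued operation is generic.*

*Proof.* Write $x(w)=(\lambda_w,f_0(w))$ for each wire. For each box, write $x(e)=Ff_e(t_e)$ with $t_e$ generic of arity $A_e$. Taking boundaries in this equation shows that (2.1) holds, and that the $\Lambda$-components of $\partial t_e$ are the $\lambda_w$ for $w$ in $\partial e$. The first fact gives a map $f\colon B[A_e]\to X$. The second shows that $t(w)=(\lambda_w,i_0(w))$ and $t(e)=Fi_e(t_e)$ define an operation $t$. It is glued, and $x=Ff\circ t$.

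Now let $t$ be glued, and suppose $Fh\circ u=Fk\circ t$. On wires, $u$ and $t$ have the same $\Lambda$-components, and $\ell_0=\pi u$ satisfies $h\ell_0=ki_0$. For each box, genericity of $t_e$ gives $\ell_e\colon A_e\to Y$ with
$$F\ell_e(t_e)=u(e)\qquad\text{and}\qquad h\ell_e=ki_e.$$
Applying $\pi\partial$ to the first equation gives $\ell_e(\partial A_e)=\ell_0(\partial e)$. By (2.1), these maps assemble into $\ell\colon B[A_e]\to Y$. The equations $F\ell\circ t=u$ and $h\ell=k$ hold because they hold on each piece. ∎

**Proposition 3.7.** *$\mathbf{CELL}$ is monoidal under composition.*

*Proof.* The identity functor is framed and analytic. Its generic edges are the isomorphisms $\mathsf y_{(n,m)}\to A$, whose arities are corollas.

Let $F,G\in\mathbf{CELL}$. Clearly $GF$ is framed. An edge of $GFX$ has the form $Gx(s)$, where $s$ is generic of arity $B$ and $x\colon B\to FX$. By Lemma 3.6, $x=Ff\circ t$ with $t$ glued. So the given edge is covered by $Gt(s)$, which is generic by Lemmas 3.6 and 3.2(2). Its arity is $B[A_e]$, a shape by Lemma 2.4. By Lemma 3.2(1), every generic edge of $GF$ has this form up to isomorphism. Hence $GF\in\mathbf{CELL}$ by Lemma 3.5.

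Finally, let $\alpha\colon G\to G'$ and $\beta\colon F\to F'$ be maps in $\mathbf{CELL}$. Their horizontal composite sends $Gt(s)$ to $G'(\beta t)(\alpha s)$. This is generic, since $\alpha s$ is generic and $\beta t$ is glued from the generic edges $\beta t_e$. ∎

### 3.3. The universal cellular functor

A *class of shapes* is always assumed closed under isomorphism and, in the symmetric case, under relabelling.

**Definition 3.8.** For a class $K$ of shapes, let $U_KX$ have the same wires as $X$, and as edges the isomorphism classes $[B,f]$ of $X$-diagrams with $B\in K$. Thus
$$U_KX(n,m)\cong\sum_B\mathscr E(B,X)/\mathrm{Aut}(B),$$
summed over the isomorphism classes of type $(n,m)$ in $K$. The boundary of $[B,f]$ is $f(\partial B)$, the symmetric groups (if present) act by relabelling, and $U_Kh[B,f]=[B,hf]$. We write $U$ for $U_K$ when $K$ contains all shapes.

This $U$ is the functor of [3, Propositions 6.2 and 6.4].

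**Proposition 3.9.** *Each $U_K$ lies in $\mathbf{CELL}$, its generic edges being the $[B,f]$ with $f$ invertible. The functor $U$ is terminal in $\mathbf{CELL}$.*

*Proof.* If $U_Kh[C,g]=U_Kk[B,1]$, there is an isomorphism of shapes $\theta\colon B\to C$ with $hg\theta=k$, and $\ell=g\theta$ solves the lifting problem. So $[B,1]$ is generic, of arity $B$. It covers each $[B,f]$, and the first claim follows from Lemmas 3.2(1) and 3.5.

Given $F\in\mathbf{CELL}$, define $!_F\colon F\to U$ to be $\pi$ on wires, and on edges by
$$Ff(t)\longmapsto[A,f]\qquad(t\text{ generic of arity }A).$$
Suppose $Ff(t)=Ff'(t')$ with $t'$ also generic. There is $\ell$ with $F\ell(t)=t'$ and $f'\ell=f$. It is invertible by Lemma 3.2(1) and preserves labels, so $!_F$ is well defined. It is natural and preserves boundaries and generic edges. It is equivariant, because permuting a generic edge gives a generic edge with relabelled arity.

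Any map $F\to U$ in $\mathbf{CELL}$ is $\pi$ on wires. It sends a generic edge $t$ of $FA$ to $[A,1]$ for some labelling of $A$, and taking boundaries forces this labelling to be $\pi(\partial t)$. By naturality, the map is $!_F$. ∎

Being terminal, $U$ is a monoid in $\mathbf{CELL}$ in a unique way. This is the *universal shapely monad*. Its unit $!_{\mathrm{id}}$ sends an edge to the corolla decorated by that edge. By the proof of Proposition 3.7, its multiplication $!_{UU}$ is substitution:
$$\mu[B,x]=\bigl[B[A_e],f\bigr], \tag{3.1}$$
where $x(e)=[A_e,f_e]$, and $f$ is induced by the $f_e$ and the action of $x$ on wires.

**Remark 3.10.** In [3], shapeliness is defined among the analytic functors $F$ which admit an analytic map to $U$. These are just the objects of $\mathbf{CELL}$. Indeed, given such a map, $FA$ has a generic wire only if $A\cong\mathsf y_\star$. So each wire of $FX$ is $Ff(t)$ for a generic wire $t$ of $F\mathsf y_\star$. Lifting one such presentation through another shows that $t$ and $f$ are unique, so $F$ is framed. Each generic edge has the same arity as its image in $U$, so $F$ is cellular.

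## 4. Shapeliness in the examples

### 4.1. Free shapely monads

**Definition 4.1.** A functor $F\in\mathbf{CELL}$ is *shapely* if $!_F$ is pointwise monic. A *shapely monad* is a monoid in $\mathbf{CELL}$ whose underlying functor is shapely. Both form preorders, and the *free shapely monad* on a shapely $F$ is the least shapely monad admitting a map from $F$.

For a class $K$ of shapes, let $\overline K$ be the least class which contains the corollas, and contains $B[A_e]$ whenever $B\in K$ and all $A_e\in\overline K$.

**Proposition 4.2.** *Up to isomorphism, the shapely monads are the submonads $U_M\subset U$, where $M$ contains the corollas and is closed under substitution. The free shapely monad on $F$ is $U_{\overline K}$, where $K$ is the class of arities of generic edges of $F$.*

*Proof.* Let $T$ be a shapely monad. By terminality, $!_T$ is a monad map, and it is onto on wires because it preserves the unit. So it identifies $T$ with $U_M$, where $M$ is the class of arities of generic edges of $T$. By (3.1), a subfunctor $U_M$ is a submonad just when $M$ is as stated. Its unit and multiplication are then analytic by Proposition 3.9.

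Next, $!_F$ factors through $U_M$ just when $K\subset M$. Since $K\subset\overline K$, it remains to show that $\overline K$ is closed under substitution. Consider the shapes $B$ such that $B[A_e]\in\overline K$ whenever all $A_e\in\overline K$. They include the corollas and, by associativity, are closed under substitution into members of $K$. So they include $\overline K$. ∎

Constructing $\overline K$ in stages from the corollas gives the formula $\bigvee_n(\mathrm{id}\vee F)^{\cdot n}$ of [3, Proposition 6.13].

### 4.2. Generating graphs

**Definition 4.3.** The *basic shapes* for $\mathcal G$ are:

- the bare wire and, in case (iii), the empty shape;
- for plain polygraphs, the relabelled corollas;
- the binary graphs which join $k$ consecutive targets of one corolla, in order, to $k$ consecutive sources of another, where $k=1$ in case (i), $k\geqslant1$ in case (ii), and $k\geqslant0$ in case (iii).

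Each of these binary graphs is given one labelling; that of [3] will do, as will any other. Let $K_{\mathcal G}$ be the class of shapes they determine. The endofunctor of *basic wiring operations* is $\Sigma_{\mathcal G}=U_{K_{\mathcal G}}$.

The binary graphs are indeed shapes. They are built from their leaves by attaching the two boxes in order, and from their roots by attaching them in the reverse order.

**Proposition 4.4.** $\overline{K_{\mathcal G}}=\mathcal G$.

*Proof.* The class $\mathcal G$ contains the corollas and the basic shapes, and is closed under relabelling. Substituting two graphs into a basic binary graph glues $k$ distinct roots of the first to $k$ distinct leaves of the second. Each wire still has exactly one start and one end. No wire runs from the second graph to the first, so no directed cycle arises. Connected graphs glued along $k\geqslant1$ wires stay connected, and trees glued along one wire form a tree. Hence $\overline{K_{\mathcal G}}\subset\mathcal G$.

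Conversely, $\overline{K_{\mathcal G}}$ is closed under substitution and contains the relabelled corollas. It therefore contains each binary graph in $\mathcal G$, which differs from a basic one only in its labelling and in the order of the ports of its boxes. By Lemma 2.6 and induction, it contains every solid graph in $\mathcal G$. Any other member of $\mathcal G$ is the bare wire or, in case (iii), a relabelled juxtaposition of bare wires with a solid or empty graph. ∎

### 4.3. Evaluating graphs

The free shapely monad on $\Sigma_{\mathcal G}$ is thus the monad $U_{\mathcal G}$ of decorated graphs. What remains is the familiar fact that decorated graphs form the free $\mathcal G$-structure. In this subsection, polygraphs are symmetric and diagrams lie in $\mathcal G$.

**Lemma 4.5.** *In a $\mathcal G$-structure, all evaluations of a solid diagram agree.*

*Proof.* By induction on the number of boxes, each cut $D$ yields a well-defined value $v(D)$. Given cuts $D$ and $D'$, put $R=(D\cup D')^c$. We show that $v(D)=v(D')$.

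*Step 1: exactly three of $D\cap D'$, $D\setminus D'$, $D'\setminus D$ and $R$ are non-empty, and these three are connected.* No wire runs backwards in this list, so collapsing the three parts gives a three-box graph in $\mathcal G$. Decorate it with the values of the parts. One side of $D$ is a single part, and $D'$ cuts the other side into the remaining two. So $v(D)$ is an evaluation of the three-box diagram. So is $v(D')$, and associativity applies.

*Step 2: $D\subsetneq D'$.* Every component of $D'\setminus D$ is adjacent to $D$, since $D'$ is connected, and to $R$, since $D^c$ is connected. So if $N$ is one such component, then $D\cup N$ and its complement are connected. No wire enters $D\cup N$ from its complement, so it is a cut, and $v(D)=v(D\cup N)$ by Step 1. Adding the components one at a time, we reach $D'$.

*Step 3: $R\neq\varnothing$.* Let $N$ be a component of $R$. No wire runs from $N$ to $N^c$. So if $N^c$ is connected, it is a cut containing $D$ and $D'$, and Step 2 applies.

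If $D$ meets $D'$, then $D\cup D'$ is connected and adjacent to every component of $R$, so $N^c$ is connected. If $D$ and $D'$ are disjoint, then $D\cup R$ and $D'\cup R$ are connected, so every component of $R$ is adjacent to both $D$ and $D'$. Either $R$ has a second component, and $N^c$ is connected, or $R=N$, and Step 1 applies.

*Step 4: $R=\varnothing$.* If $D$ meets $D'$, argue as in Step 3 with all directions reversed and cuts replaced by their complements. Otherwise $D'=D^c$, and the two cuts give the same binary diagram. ∎

**Proposition 4.6.** *The categories of $U_{\mathcal G}$-algebras and of $\mathcal G$-structures are isomorphic over symmetric polygraphs.*

*Proof.* An algebra structure on $X$ assigns to each $X$-diagram $H$ an edge $a(H)$ with the same boundary, invariantly under isomorphism and equivariantly under relabelling. It must send a corolla to its decoration and, by (3.1), satisfy
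$$a(B[A_e])=a\bigl(B\text{ with each box }e\text{ decorated by }a(A_e)\bigr). \tag{4.1}$$

Its values on basic diagrams give units and composites. By (4.1), every evaluation of a solid $H$ gives $a(H)$, and erasing a unit box does not change $a$. So the axioms of Definition 2.7 hold. By Proposition 4.4 and (4.1), the units and composites determine $a$, and a map preserves them just when it is an algebra map. It remains to extend an arbitrary $\mathcal G$-structure to an algebra.

Define $a$ on solid diagrams by Lemma 4.5. When $B$ and all the $A_e$ are solid, a cut of $B$ induces a cut of $B[A_e]$, so (4.1) holds by induction on the number of boxes of $B$.

For any diagram $H$, form the solid diagram $H^+$ by inserting a unit box in each loose wire, or by adding the box $1_\varnothing$ if $H$ is empty. Put $a(H)=a(H^+)$. This recovers the given units and composites.

We claim that erasing a unit box does not change $a$. Let $H$ arise from $H'$ by one erasure. If the erasure creates a loose wire or the empty diagram, then $H^+\cong H'^+$. Otherwise, $H'^+$ arises from $H^+$ by substituting, for one box, a binary diagram made of that box and the unit box. The claim then follows from the unit axiom and the solid case of (4.1).

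Finally, for general $B$ and $A_e$, apply the solid case of (4.1) to $B^+$. Substitute $A_e^+$ for each old box $e$, and for each new box the corolla decorated by its unit. Erasing the added unit boxes on both sides gives (4.1). ∎

### 4.4. Polycategories, properads and PROPs

**Theorem 4.7** (Garner–Hirschowitz). *On polygraphs and on symmetric polygraphs, the free shapely monad on $\Sigma_{\mathcal G}$ is the free polycategory monad in case (i), the free properad monad in case (ii), and the free PROP monad in case (iii).*

*Proof.* By Propositions 4.2 and 4.4, the free shapely monad on $\Sigma_{\mathcal G}$ is $U_{\mathcal G}$. For symmetric polygraphs, Proposition 4.6 completes the proof.

For plain polygraphs, write $U^s_{\mathcal G}$ for the symmetric monad, $V$ for the functor which forgets the actions, and $L$ for its left adjoint. By Proposition 4.6, the free $\mathcal G$-structure monad on plain polygraphs is $VU^s_{\mathcal G}L$. Consider the natural map
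$$U_{\mathcal G}X\longrightarrow VU^s_{\mathcal G}LX,\qquad[B,f]\longmapsto[LB,Lf].$$
The symmetric polygraph $LX$ is free, and the edges of $X$ meet each of its orbits exactly once. So for any diagram $g\colon C\to LX$, each orbit of $C$ contains exactly one edge sent into $X$. These edges, with the wires of $C$, form a plain $X$-diagram, and this construction inverts the displayed map.

That map preserves units because $L$ preserves corollas. It preserves multiplications by (3.1), because $L(B[A_e])\cong(LB)[LA_e]$. It is therefore an isomorphism of monads. ∎
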